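\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks[1]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cs}{\mathsf{C}_s}
\newcommand{\CI}{\mathsf{C}_{\rm I}}
\newcommand{\CA}{\mathsf{C}_{\rm A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\RI}{\mathsf{R}_{\rm I}}
\newcommand{\RA}{\mathsf{R}_{\rm A}}

\title{The Generalized Wiretap Channel with a Wiretapper Who Looks Before She Taps}
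\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the generalized wiretap channel of Nafea and Yener, the wiretapper reads a fraction $\alpha$ of the codeword exactly and the rest through a noisy channel. She chooses the tapped positions before she has observed anything. This paper removes that restriction. The wiretapper is shown a noisy preview of the whole codeword, and then places her taps either all at once or one by one. For taps placed at once, the semantic secrecy capacity is determined whenever the main channel is less noisy than the preview. This covers the original model, where the preview is blank, and every degraded wiretap channel with the entire noisy observation as the preview. The secrecy cost of the taps becomes the information contained in the most valuable fraction $\alpha$ of the positions. Capacity is achieved by a superposition code that hides a time-sharing sequence until the taps have been placed. If a public message may follow the taps, the same formula is the capacity of every channel against both wiretappers. Without such a message, and under a uniqueness assumption on the optimizer, necessary and sufficient conditions for the formula to hold are derived. They show that ``less noisy'' cannot be weakened to ``more capable,'' and that tapping one by one can lower the capacity even of a degraded channel. In the original model, tapping one by one is shown to bring no gain.
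\end{abstract}

\section{Introduction}\label{Int}
The wiretapper of Wyner \cite{Wyner} and of Csisz\'ar and K\"orner \cite{CK} receives whatever a discrete memoryless channel (DMC) delivers to her. The wiretapper of Ozarow and Wyner \cite{OW} instead selects the symbols that she reads. The latter model was given a noisy main channel in \cite{NY15}, and its capacity was found in \cite{GCP1}. Nafea and Yener \cite{NY} combined the two wiretappers into one, who taps $\alpha n$ of the $n$ transmitted symbols and sees the others through a DMC $p_{V|X}$. For a main channel $p_{Y|X}$, they proved that the strong secrecy capacity is
\begin{align}\label{eq:NY}
\Cs(\alpha)=\max_{U-X-YV}\left[I(U;Y)-I(U;V)-\alpha I(U;X|V)\right].
\end{align}

The closest related result is due to Goldfeld, Cuff and Permuter \cite{GCP2}. They found the semantic secrecy capacity, with correlated randomness, of arbitrarily varying wiretap channels whose state sequence has a prescribed type. With two states, their formula becomes \eqref{eq:NY}. Efficient codes for adversarially chosen states are studied in \cite{HMW}. In the capacity results of \cite{GCP1,NY,GCP2}, the tapped set or state sequence does not depend on what the wiretapper sees. Adaptive reading has been treated for noiseless main channels in cryptography \cite{DSS,LCGSW}. Adversaries who act on a view of the codeword have been treated as jammers \cite{Sarwate,DJL,JWJB}. Boche \emph{et al.} \cite{BCCG} recently listed as open the case in which the party that selects the channel also sees the wiretap output.

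The question is a pressing one for the model of \cite{NY}, because its wiretapper has a noisy observation of every symbol. She has every reason to consult it, and to spend her taps where it leaves her in doubt. We therefore show her a \emph{preview} $T^n$, which may be any symbol-wise part of $V^n$, from nothing to all of it. An \emph{informed} wiretapper chooses the tapped set as an arbitrary function of the preview. An \emph{adaptive} wiretapper may also base each choice on the results of the earlier ones. We obtain a single-letter expression that extends \eqref{eq:NY}, and prove the following.
\begin{enumerate}[(i)]
\item It is the capacity against the informed wiretapper whenever the main channel is less noisy than the preview. For a blank preview it equals \eqref{eq:NY}, and holds against the adaptive wiretapper too.
\item It is the capacity of every channel, against both wiretappers, if the transmitter may send a public message after the taps have been placed.
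\item When the optimizer is unique, a single-letter test decides for each wiretapper whether the expression is the capacity without a public message. Binary examples show that it is not always so.
\end{enumerate}

The achievability proof has two obstacles to overcome. First, there are doubly exponentially many strategies, so the union bound over tapped sets used in \cite{GCP1,NY,GCP2} does not apply to them. We keep the Chernoff argument of those works, which goes back at least to \cite{AC}, but take the union over transcripts. Second, the transmitter may have to mix several input distributions so that no value of the preview marks a position as especially worth tapping. A public time-sharing sequence would defeat this purpose. We draw the sequence from a codebook that is slightly too large to be decoded from the preview. This is close in spirit to the way a myopic jammer is blinded in \cite{DJL}.

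The converse uses a wiretapper who answers, position by position, the conditional law of the auxiliary variables of \cite{CK}. To establish (iii), we show that a code meeting the bound must leave her unable to predict the input, and we compare this requirement with an entropy inequality along a random ordering of the positions.

The model is set up in Section \ref{Model}, and the results are stated in Section \ref{Main}. Achievability is proved in Section \ref{Ach} and the converse statements in Section \ref{Conv}. Sections \ref{Disc} and \ref{Con} discuss the results and the remaining gaps. The Appendices contain the proofs of the auxiliary lemmas and of the binary examples.

\section{Channel Model and Definitions}\label{Model}
All alphabets are finite and logarithms are to base two. We write $X_i^j=(X_i,\dots,X_j)$, $X^j=X_1^j$, $[a]^+=\max\{a,0\}$ and $a*b=a(1-b)+b(1-a)$. The binary entropy function is $h$, the $\ell_1$ norm is $\|\cdot\|$, and $\V(P,P')=\sum_a[P(a)-P'(a)]^+$ is the total variation distance.

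A stochastic encoder maps a message $M\in\cM$, with $|\cM|=\lceil 2^{nR_s}\rceil$, to $X^n$. The receiver forms an estimate $\hat M$ from the output $Y^n$ of the DMC $p_{Y|X}$. A second DMC $p_{V|X}$ produces $V^n$. The preview is $T_i=\phi(V_i)$ for a fixed map $\phi:\mathcal V\to\cT$. A separate preview channel is covered by appending its output to $V$.

Fix $\alpha\in[0,1]$ and let $\mu=\lfloor\alpha n\rfloor$. The wiretapper knows the code, has private randomness $\Omega$, and first observes $T^n$. She then opens all $n$ positions, one at a time and in any order. She taps at most $\mu$ of them and only listens at the others. If $S$ is the tapped set, she obtains
\begin{align}
Z_i=\begin{cases}(V_i,X_i),& i\in S,\\ (V_i,?),& i\notin S,\end{cases}
\end{align}
with values in $\cZ=\mathcal V\times(\cX\cup\{?\})$. There are two classes of strategies.
\begin{itemize}
\item \emph{Informed:} $S$ is a function of $(T^n,\Omega)$.
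\item \emph{Adaptive:} the next position, and whether to tap it, are functions of $(T^n,\Omega)$ and of the $Z_i$ obtained so far.
\end{itemize}
For constant $\phi$, the informed wiretapper is that of \cite{NY}. Showing her $V_i$ at a tapped position then changes nothing, since she can generate it from $X_i$.

A rate $R_s$ is achievable against a class if some sequence of codes satisfies
\begin{align}
&\lim_{n\to\infty}\max_m\Prob(\hat M\neq m|M=m)=0&&\textbf{Reliability},\\
&\lim_{n\to\infty}\ \sup_{\text{strategies}}\ \max_{p_M}I(M;Z^n,\Omega)=0&&\textbf{Semantic Secrecy}.\label{eq:sec}
\end{align}
Condition \eqref{eq:sec} is the mutual information form of semantic security \cite{BTV}. The capacities against the two classes are $\CI(\alpha)$ and $\CA(\alpha)$. We also consider a variant with a \emph{late public message}. There the encoder outputs a pair $(X^n,F)$, the receiver gets $F$, and the wiretapper gets $F$ after opening all positions, so that $F$ joins $Z^n$ in \eqref{eq:sec}. The capacities of this variant are $\CI^{\rm pub}(\alpha)$ and $\CA^{\rm pub}(\alpha)$. We often omit the argument $\alpha$.

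We next define the single-letter quantities. A \emph{law} $p$ is a distribution $p_{QUX}$, extended by the Markov chain $QU-X-YV$. The value of a tap at a position with preview $\tau$ is
\begin{align}
g_p(\tau)=I(U;X|Q,V,T=\tau),
\end{align}
taken as zero if $p_T(\tau)=0$. A \emph{rule} is a map $t:\cT\to[0,1]$. It defines a channel from $X$ to $Z_t$ as follows. Draw $V$, then draw a bit $B$ that equals one with probability $t(T)$. Put $Z_t=(V,X)$ if $B=1$ and $Z_t=(V,?)$ otherwise. Define
\begin{align}
\Delta_t(p)=I(U;Y|Q)-I(U;Z_t|Q)=I(U;Y|Q)-I(U;V|Q)-\E[t(T)g_p(T)].
\end{align}
The rules that respect the budget form the set $\cA(p_X)=\{t:\E[t(T)]\le\alpha\}$. By linear programming duality,
\begin{align}\label{eq:Lambda}
\Lambda(p)\triangleq\max_{t\in\cA(p_X)}\E[t(T)g_p(T)]=\min_{0\le\lambda\le\log|\cX|}\left\{\alpha\lambda+\E[g_p(T)-\lambda]^+\right\}.
\end{align}
Finally, let $\Delta(p)=\min_{t\in\cA(p_X)}\Delta_t(p)$, and
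\begin{align}
\sR(\alpha)&=\max_p\Delta(p),\label{eq:R}\\
\RI(\alpha)&=\max_p\left\{\Delta(p)-[I(Q;T)-I(Q;Y)]^+\right\},\\
\RA(\alpha)&=\max_{p:\ Q\text{ constant}}\Delta(p).
\end{align}
The constant rule $t\equiv\alpha$, whose value we write as $\Delta_\alpha(p)$, is always admissible. Since $\max_p\Delta_\alpha(p)=\Cs$, we have $\sR\le\Cs$. For a law $p$, let $\hat p$ be the law in which $Q$ is constant and the pair $(Q,U)$ plays the role of $U$. By the chain rule,
\begin{align}\label{eq:merge}
\Delta_t(\hat p)=\Delta_t(p)+I(Q;Y)-I(Q;Z_t).
\end{align}

\begin{lemma}\label{lem:compact}
Form the vector consisting of $p_X$, $I(U;Y|Q)-I(U;V|Q)$, the numbers $p_T(\tau)g_p(\tau)$, and the conditional entropies given $Q$ of the outputs of finitely many fixed channels with input $X$. As $p$ varies, this vector ranges over a compact convex set, on which $\Delta$ and each $\Delta_t$ are continuous. The three maxima above are attained, and in \eqref{eq:R} it suffices to take $|\mathcal Q|\le|\cT|+1$ and $|\mathcal U|\le|\cX|+|\cT|$.
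\end{lemma}
\begin{IEEEproof}See Appendix \ref{appA}.\end{IEEEproof}

\section{Main Result}\label{Main}
The main channel is \emph{less noisy} than the preview if $I(Q;Y)\ge I(Q;T)$ for every $p_{QX}$.

\begin{theorem}\label{thm1}
Let $0\le\alpha\le1$.
\begin{enumerate}[(a)]
\item If the main channel is less noisy than the preview, then
\begin{align}\label{eq:main}
\CI(\alpha)=\sR(\alpha)=\max_{QU-X-YV}\left[I(U;Y|Q)-I(U;V|Q)-\Lambda(p)\right].
\end{align}
\item For all channels, $\CI^{\rm pub}(\alpha)=\CA^{\rm pub}(\alpha)=\sR(\alpha)$.
\item For all channels, $\RI\le\CI\le\sR$ and $\sR-\log(|\cT|+1)\le\RA\le\CA\le\CI$.
\end{enumerate}
All rates below the lower bounds are achieved with exponentially small leakage. The upper bounds hold even if only the average error probability and the leakage per symbol are required to vanish, for a uniform message.
\end{theorem}
\begin{IEEEproof}
Section \ref{Ach} shows that $\CI\ge\RI$, $\CA\ge\RA$ and $\CA^{\rm pub}\ge\sR$. Section \ref{ConvA} shows that $\CI^{\rm pub}\le\sR$. The hypothesis of (a) gives $\RI=\sR$. The inequality $\RA\ge\sR-\log(|\cT|+1)$ follows from \eqref{eq:merge}, $I(Q;Z_t)\le H(Q)$ and Lemma \ref{lem:compact}.
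\end{IEEEproof}

\begin{remark}
The hypothesis of (a) compares the main channel with $T$, not with $V$. It holds for arbitrary $p_{Y|X}$ and $p_{V|X}$ if the preview is independent of the input, for example if it shows the state of the wiretapper's own channel. It holds with $T=V$ for every degraded wiretap channel.
\end{remark}

\begin{corollary}\label{cor1}
If $\phi$ is constant, then $\CA(\alpha)=\CI(\alpha)=\Cs(\alpha)$. Thus the capacity theorem of \cite{NY} remains true, under semantic secrecy, when the positions are opened adaptively.
\end{corollary}
\begin{IEEEproof}
Here $\Lambda(p)=\alpha I(U;X|Q,V)$, so $\RA=\Cs\ge\sR$.
\end{IEEEproof}

\begin{corollary}\label{cor2}
If $Y$ is a function of $X$, then for every $p_{V|X}$ and $\phi$,
\begin{align}
\CA(\alpha)=\CI(\alpha)=\max_{p_X}\ \max_{\lambda\ge0}\Big\{\sum_\tau p_T(\tau)\min\{H(Y|V,T=\tau),\lambda\}-\alpha\lambda\Big\}.
\end{align}
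\end{corollary}
\begin{IEEEproof}
We have $\Delta_t(p)\le I(U;Y|Z_t,Q)\le H(Y|Z_t)$, with equality for every $t$ when $U=Y$ and $Q$ is constant. Hence $\RA=\sR$, and \eqref{eq:Lambda} gives the formula.
\end{IEEEproof}

\begin{remark}
Let $Y=X$, and let $T=V$ be the output of an erasure channel with erasure probability $e$. Then \eqref{eq:NY} equals $(1-\alpha)e\log|\cX|$, whereas Corollary \ref{cor2} gives $[e-\alpha]^+\log|\cX|$. A preview can therefore remove the entire secrecy capacity.
\end{remark}

\begin{corollary}\label{cor3}
Suppose that a finite group acts on $\cX,\mathcal Y,\mathcal V$ and $\cT$, preserves both channels, commutes with $\phi$, and is transitive on $\cT$. If the main channel is less noisy than the preview, then $\CI(\alpha)=\Cs(\alpha)$.
\end{corollary}
\begin{IEEEproof}
Let $(U,X_0)$ attain \eqref{eq:NY}. Let $Q$ be an independent uniform group element, and put $X=QX_0$. Then $g_p$ is constant, so $\Delta(p)=\Delta_\alpha(p)=\Cs$.
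\end{IEEEproof}

One would like \eqref{eq:main} to hold for all channels and both wiretappers. The next two theorems show that it does not, and locate the boundary. We call the model \emph{regular} if there are a law $p^*$ with $\Delta(p^*)=\sR$ and a rule $t^*\in\cA(p^*_X)$ such that
\begin{enumerate}[(R1)]
\item every law with $\Delta(p)=\sR$ has $p_X=p_X^*$;
\item every law with $p_X=p_X^*$ has $\Delta_{t^*}(p)\le\sR$, and in case of equality the posterior $p_{X|Q}(\cdot|Q)$ has the same distribution under $p$ as under $p^*$.
\end{enumerate}
By Lemma \ref{lem:compact} and the minimax theorem, a rule satisfying the inequality in (R2) always exists. Regularity is thus only an assumption of uniqueness.

\begin{theorem}\label{thm2}
For a regular model,
\begin{enumerate}[(a)]
\item $\CI=\sR$ if and only if $I(Q;Y)\ge I(Q;T)$ under $p^*$;
\item $\CA=\sR$ if and only if $Q$ is independent of $X$ under $p^*$.
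\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The condition in (a) gives $\RI=\sR$, and by \eqref{eq:merge} the condition in (b) gives $\RA=\sR$. Necessity is proved in Section \ref{ConvB}.
\end{IEEEproof}

\begin{theorem}\label{thm3}
Let $0<\alpha<1$, and let $T=V$ be the output of a binary symmetric channel with crossover probability $b\in(0,\frac12)$.
\begin{enumerate}[(a)]
\item If the main channel is binary symmetric with crossover probability in $(0,\frac12)$, then $\CA=\CI=\Cs$.
\item Fix $\kappa$ with $1-h(b)<\kappa<(1-2b)^2$. Let the main channel be a binary erasure channel that delivers its input with probability $\beta=\kappa+(1-\kappa)\alpha$. The function $\psi(s)=\kappa h(s)-h(s*b)+h(b)$ has a unique maximizer $s^*$ in $[0,\frac12]$, and $\sR=\Cs=(1-\alpha)\psi(s^*)$. Moreover, $\CA<\sR$ for every $\alpha$, and
\begin{align}
\CI=\sR\quad\text{if and only if}\quad\beta\ge\beta_0\triangleq\frac{1-h(s^**b)}{1-h(s^*)},
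\end{align}
where $\kappa<\beta_0<1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{appD}.\end{IEEEproof}

\begin{remark}\label{rem:sharp}
The range of $\kappa$ is nonempty because $h(b)>4b(1-b)$. As $\alpha$ runs over $(0,1)$, $\beta$ runs over $(\kappa,1)$, so both cases in (b) occur. The main channel is always more capable than the preview, since $I(X;Y)-I(X;V)\ge\psi(p_X(1))\ge0$. Hence ``less noisy'' in Theorem \ref{thm1}(a) cannot be replaced by ``more capable.'' For $\beta\ge1-2b$ the preview is a degraded version of the main channel, and yet $\CA<\CI$. Hence Theorem \ref{thm1}(a) does not extend to the adaptive wiretapper. Since $\RA\le\CA$, the same example shows that $Q$ cannot be dropped from \eqref{eq:main}.
\end{remark}

\section{Achievability}\label{Ach}
Fix a law $p$ and $\delta>0$, and put
\begin{align}
\Gamma=I(U;V|Q)+\Lambda(p),\qquad\gamma=n(\Gamma+\delta),\qquad\epsilon=2^{-n\delta}.
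\end{align}
The code has two layers. The inner layer consists of a set $\cJ$, a distribution $\rho$ on it, and sequences $q^n(j)$ for $j\in\cJ$. We use two versions of it.

\emph{Construction P (public):} Take $\cJ=\mathcal Q^n$, $q^n(j)=j$ and $\rho=p_Q^n$. The index $J$ is sent as the late public message. If $Q$ is constant, nothing needs to be sent.

\emph{Construction H (hidden):} Take $|\cJ|=L_0=\lceil2^{n(I(Q;T)+4\delta)}\rceil$ and $\rho$ uniform. Draw the $q^n(j)$ independently from $p_Q^n$. There is no public message.

In both constructions, let $L=\lceil2^{n(\Gamma+4\delta)}\rceil$. For all $j$, $m$ and $l\le L$, draw $u^n(j,m,l)$ independently from $p^n_{U|Q}(\cdot|q^n(j))$. To send $m$, the encoder draws $J$ from $\rho$, draws $l$ uniformly, and passes $(q^n(J),u^n(J,m,l))$ through the DMC $p_{X|QU}$.

The proof has three parts. We first compare the wiretapper's view with a reference experiment that does not involve the message, reducing secrecy to the probability of one event. We then bound that probability for each construction. Reliability comes last.

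\subsection{Useful Lemmas}
The first lemma is a one-sided form of the Chernoff argument in \cite{AC,GCP1,NY}. It will be applied once to each layer.

\begin{lemma}\label{lem:cover}
Let $A_1,\dots,A_L$ be i.i.d. Let $\cF$ be a finite family of functions, each with a weight $w_f$ such that $0\le f\le2^\gamma w_f$ and $\E f(A_1)\le w_f$. With probability at least $1-|\cF|\exp(-\epsilon^2L2^{-\gamma}/2)$,
\begin{align}
\frac1L\sum_{l=1}^Lf(A_l)\ge\E f(A_1)-\epsilon w_f\qquad\text{for all }f\in\cF.
\end{align}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{appB}.\end{IEEEproof}

Say that $(x,v)$ \emph{agrees} with $z\in\cZ$ if $z=(v,x)$ or $z=(v,?)$. Let $W(z|q,u)$ and $W(z|q)$ be the conditional probabilities under $p$ that $(X,V)$ agrees with $z$. Let $W^n$ denote their products over the positions. Define the event
\begin{align}
\cB=\left\{\sum_{i=1}^n\log\frac{W(Z_i|Q_i,U_i)}{W(Z_i|Q_i)}>\gamma\right\}.
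\end{align}

\begin{lemma}\label{lem:density}
Let $(Q_i,U_i,X_i,V_i)$ be i.i.d.\ according to $p$. There is $c>0$, depending only on $p$, the channels and $\delta$, such that $\Prob(\cB)\le2e^{-cn}$ for every deterministic adaptive strategy.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{appB}.\end{IEEEproof}

\subsection{Proof}
Since $\Omega$ is independent of the message and the channel, the leakage of a randomized strategy is an average of leakages of deterministic ones. We therefore consider a deterministic strategy $\sigma$, and we give $J$ to the wiretapper after she has finished.

\emph{Comparison with a reference experiment.} Let $\cL_\sigma\subseteq\cZ^n$ be the set of views that $\sigma$ produces on some $(x^n,v^n)$. Suppose that $z^n\in\cL_\sigma$ and that $(x^n,v^n)$ agrees with $z^n$ in every position. On this input $\sigma$ sees the same preview, and at each step the same symbol, as in a run that produced $z^n$. So it produces $z^n$ again. Consequently, the distribution of $(J,Z^n)$ given $M=m$ is
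\begin{align}
P_m(j,z^n)=\rho(j)\ind\{z^n\in\cL_\sigma\}\frac1L\sum_{l=1}^LW^n\big(z^n|q^n(j),u^n(j,m,l)\big).
\end{align}
In the reference experiment, $Q^n=q^n(J)$ and $U^n$ is drawn afresh from $p^n_{U|Q}(\cdot|Q^n)$. Denote its probabilities by $\tilde P$. Then
\begin{align}
\tilde P(j,z^n)=\rho(j)\ind\{z^n\in\cL_\sigma\}W^n(z^n|q^n(j)).
\end{align}

Fix the inner layer. For each $(j,m)$, apply Lemma \ref{lem:cover} to the codewords $u^n(j,m,\cdot)$ and the functions
\begin{align}
f_{j,z^n}(u^n)=W^n(z^n|q^n(j),u^n)\,\ind\big\{W^n(z^n|q^n(j),u^n)\le2^\gamma W^n(z^n|q^n(j))\big\},
\end{align}
with weights $W^n(z^n|q^n(j))$. We have $\epsilon^2L2^{-\gamma}\ge2^{n\delta}$, and there are only exponentially many triples $(j,m,z^n)$. So, with probability tending to one, the conclusion holds for all of them. This event does not refer to $\sigma$. On it, for every $\sigma$ and $m$,
\begin{align}
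\V(\tilde P,P_m)&\le\sum_j\rho(j)\sum_{z^n\in\cL_\sigma}\Big[(1+\epsilon)W^n(z^n|q^n(j))-\E f_{j,z^n}\Big]=\epsilon+\tilde P(\cB).\label{eq:tv}
\end{align}

\emph{The event $\cB$ in Construction P.} The reference experiment is i.i.d. By Lemma \ref{lem:density}, $\tilde P(\cB)\le2e^{-cn}$ for every adaptive strategy.

\emph{The event $\cB$ in Construction H.} Let $\sigma$ be informed, so that $S=\sigma(T^n)$. Write $\Prob$ for probabilities in the i.i.d.\ experiment, and $\cB_S$ for the event $\cB$ when the fixed set $S$ is tapped. Put $\gamma_0=n(I(Q;T)+\delta)$. For each pair $(\tau^n,S)$, define
\begin{align}
f_{\tau^n,S}(q^n)=\Prob(T^n=\tau^n,\cB_S^c\,|\,Q^n=q^n)\,\ind\big\{p^n_{T|Q}(\tau^n|q^n)\le2^{\gamma_0}p_T^n(\tau^n)\big\},
\end{align}
with weight $p_T^n(\tau^n)$. Apply Lemma \ref{lem:cover}, with $L_0$ and $\gamma_0$, to the codewords $q^n(j)$. There are at most $(2|\cT|)^n$ pairs, so the conclusion holds with probability tending to one. On this event, for every informed $\sigma$,
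\begin{align}
\tilde P(\cB^c)&\ge\sum_{\tau^n}\frac1{L_0}\sum_jf_{\tau^n,\sigma(\tau^n)}(q^n(j))\ge\sum_{\tau^n}\E f_{\tau^n,\sigma(\tau^n)}-\epsilon\\
&\ge1-\Prob(\cB)-\Prob\left(\log\frac{p^n_{T|Q}(T^n|Q^n)}{p^n_T(T^n)}>\gamma_0\right)-\epsilon.
\end{align}
The two probabilities are exponentially small, by Lemma \ref{lem:density} and by Hoeffding's inequality.

\emph{Leakage.} In both constructions, \eqref{eq:tv} now gives $\V(\tilde P,P_m)\le\epsilon'$ for all $m$ and all strategies of the relevant class, where $\epsilon'$ is exponentially small. The same bound holds for every mixture of the $P_m$. By Fano's inequality and maximal coupling, two distributions on a set of size $k$ at distance at most $\epsilon'\le\frac12$ have entropies within $\epsilon'\log k+h(\epsilon')$. Hence, for every $p_M$,
\begin{align}
I(M;J,Z^n)\le2\epsilon'\log(|\cJ||\cZ|^n)+2h(\epsilon'),
\end{align}
which is exponentially small.

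\emph{Reliability.} The receiver looks for a codeword pair that is jointly typical with $Y^n$. By the packing lemma \cite[Lemma 3.1]{EK}, the error probability, averaged over messages and codebooks, vanishes in Construction P if
\begin{align}\label{eq:rel1}
R_s+\Gamma+4\delta<I(U;Y|Q).
\end{align}
In Construction H the receiver also searches over $j$, which adds the condition
\begin{align}\label{eq:rel2}
R_s+\Gamma+I(Q;T)+8\delta<I(Q,U;Y).
\end{align}
So some codebook has vanishing average error probability and satisfies the secrecy bounds above. Those bounds hold for each message, so we may discard the worse half of the messages to make the maximal error probability vanish.

Let $\delta\to0$, and note that $\Delta(p)=I(U;Y|Q)-\Gamma$. Construction P gives $\CA^{\rm pub}\ge\sR$, and with constant $Q$ it gives $\CA\ge\RA$. Conditions \eqref{eq:rel1} and \eqref{eq:rel2} give $\CI\ge\RI$.

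\section{Converse}\label{Conv}
Fix a class of wiretappers and a code, and let $M$ be uniform. Let $F$ be the late public message, taken to be constant if there is none. With $P_e$ the average error probability, put
\begin{align}
\eta_n=1+P_e\log|\cM|+\sup_{\text{strategies}}I(M;Z^n,\Omega,F).
\end{align}
We use only that $\eta_n=o(n)$.

\subsection{The Upper Bound}\label{ConvA}
A \emph{sequential} strategy visits the positions in the order $1,\dots,n$. At position $i$ it selects a rule $t_i$ as a function of $G^{i-1}$, and taps ($B_i=1$) with probability $t_i(T_i)$. Here
\begin{align}\label{eq:G}
G_i=\begin{cases}(T_i,B_i)&\text{for the informed class},\\ Z_i&\text{for the adaptive class}.\end{cases}
\end{align}
In both cases $G_i$ is a function of $Z_i$ and determines $(T_i,B_i)$. We allow the number of taps $N=\sum_iB_i$ to exceed $\mu$.

Let $Q_i=(F,Z^{i-1},Y_{i+1}^n)$. Let $p_i$ be the law of $(Q_i,M,X_i)$, with $M$ in the role of $U$, and let $p_i^a$ be this law conditioned on $G^{i-1}=a$. These laws depend on the strategy only through $t_1,\dots,t_{i-1}$.

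\begin{lemma}\label{lem:seq}
Every sequential strategy satisfies
\begin{align}\label{eq:seq}
\log|\cM|\le\sum_{i=1}^n\E\big[\Delta_{t_i}(p_i^{G^{i-1}})\big]+\E[N-\mu]^+\log|\cX|+\eta_n.
\end{align}
\end{lemma}
\begin{IEEEproof}
Run the strategy until $\mu$ taps are spent, and only listen afterwards. This is a legal strategy of the class. Call its view $\tilde Z^n$, and include all coin tosses in $\Omega$. Given $(Z^{i-1},\tilde Z^n,\Omega)$, it is known whether position $i$ is a refused tap, and $Z_i$ is determined unless it is one. By the chain rule,
\begin{align}
H(Z^n|\tilde Z^n,\Omega)\le\E[N-\mu]^+\log|\cX|.
\end{align}
With Fano's inequality, this gives
\begin{align}
\log|\cM|\le I(M;Y^n,F)-I(M;Z^n,F)+\E[N-\mu]^+\log|\cX|+\eta_n.
\end{align}
Replacing $Y_i$ by $Z_i$ one position at a time, as in \cite{CK}, we get
\begin{align}
I(M;Y^n,F)-I(M;Z^n,F)=\sum_{i=1}^n\left[I(M;Y_i|Q_i)-I(M;Z_i|Q_i)\right].
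\end{align}
Now $G^{i-1}$ is a function of $Q_i$. Given $G^{i-1}=a$, the rule $t_i$ is fixed, and $Y_i$ and $Z_i$ are produced from $X_i$ by the channels $p_{Y|X}$ and $p_{Z_{t_i}|X}$ with noise independent of $(Q_i,M,X_i)$. The $i$th term is therefore $\E[\Delta_{t_i}(p_i^{G^{i-1}})]$.
\end{IEEEproof}

To control $N$, we use the following fact. If bits $B_1,\dots,B_k$ are adapted to a filtration $(\cF_i)$ and $\E[B_i|\cF_{i-1}]\le\alpha+e_i$ with $e_i\ge0$, then
\begin{align}\label{eq:budget}
\E\Big[\sum_{i=1}^kB_i-\alpha k\Big]^+\le\sqrt k+\sum_{i=1}^k\E e_i.
\end{align}
This holds because the martingale $\sum_i(B_i-\E[B_i|\cF_{i-1}])$ has variance at most $k/4$.

Call the choice at position $i$ \emph{greedy} if, for each $a$, the rule $t_i$ attains the minimum that defines $\Delta(p_i^a)$. The input distribution of $p_i^a$ is $p_{X_i|G^{i-1}=a}$, so a greedy choice has $\E[B_i|G^{i-1}]\le\alpha$. Choose greedily at every position. Then \eqref{eq:seq} and \eqref{eq:budget} give
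\begin{align}\label{eq:greedy}
\log|\cM|\le\sum_{i=1}^n\E\big[\Delta(p_i^{G^{i-1}})\big]+(\sqrt n+1)\log|\cX|+\eta_n\le n\sR+o(n).
\end{align}
Thus $\CI^{\rm pub}\le\sR$, and Theorem \ref{thm1} is proved.

\subsection{Codes That Meet the Upper Bound}\label{ConvB}
We prove necessity in Theorem \ref{thm2}, for both classes at once. There is no public message. Let $Z=Z_{t^*}$, and let $G$ be the function of $Z$ given by \eqref{eq:G}. A star marks quantities computed under $p^*$. We shall show that if the capacity equals $\sR$, then
\begin{align}\label{eq:goal}
I^*(Q;G)\le I^*(Q;Y).
\end{align}
Regularity enters through the following lemma.

\begin{lemma}\label{lem:mod}
For a regular model there is a concave nondecreasing function $\omega\ge0$, with $\omega(s)\to0$ as $s\to0$, such that for every law $p$ and each $D\in\{Y,Z,G\}$,
\begin{align}
\|p_X-p_X^*\|&\le\omega(\sR-\Delta(p)),\label{eq:m1}\\
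\Delta_{t^*}(p)&\le\sR+\omega(\|p_X-p_X^*\|),\label{eq:m2}\\
|H_p(D|Q)-H^*(D|Q)|&\le\omega\big(\|p_X-p_X^*\|+[\sR-\Delta_{t^*}(p)]^+\big).\label{eq:m3}
\end{align}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{appC}.\end{IEEEproof}

If the capacity equals $\sR$, a diagonal argument gives codes with $\log|\cM|=n\sR+o(n)$ and $\eta_n=o(n)$. Lemma \ref{lem:seq} applies to any ordering of the positions. In Steps 1 and 2, the $o(n)$ terms are uniform in the ordering and in the parameter $m$.

\emph{Step 1: The preview does not predict the input.} For the greedy strategy, \eqref{eq:greedy} gives $\sum_i\E[\sR-\Delta(p_i^{G^{i-1}})]=o(n)$. By \eqref{eq:m1} and Jensen's inequality, $\sum_i\E\|p_{X_i|G^{i-1}}-p_X^*\|=o(n)$. The norm is convex and $T^{i-1}$ is a function of $G^{i-1}$, so
\begin{align}\label{eq:step1}
\sum_{i=1}^n\|p_{X_i}-p_X^*\|\le\sum_{i=1}^n\E\|p_{X_i|T^{i-1}}-p_X^*\|=o(n).
\end{align}

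\emph{Step 2: Neither does $G$ under the rule $t^*$.} Use $t^*$ at the first $m$ positions and choose greedily afterwards. In the first phase, apply \eqref{eq:budget} with the filtration generated by $(T^i,B^i)$ and with $e_i=\|p_{X_i|T^{i-1}}-p_X^*\|$. In the second phase, apply it with the filtration generated by $G^i$ and with $e_i=0$. By \eqref{eq:step1}, $\E[N-\mu]^+=o(n)$. Lemma \ref{lem:seq} then gives
\begin{align}\label{eq:hybrid}
n\sR-o(n)\le\sum_{i\le m}\Delta_{t^*}(p_i)+\sum_{i>m}\E\big[\Delta(p_i^{G^{i-1}})\big].
\end{align}
By \eqref{eq:m2} and \eqref{eq:step1}, the first sum is at most $m\sR+o(n)$. Hence $\sum_{i>m}\E[\sR-\Delta(p_i^{G^{i-1}})]=o(n)$. Arguing as in Step 1, we obtain
\begin{align}
\sum_{i>m}\E\|p_{X_i|G^m}-p_X^*\|=o(n).
\end{align}
From now on, let $Z^n$ and $G^n$ be generated with the rule $t^*$ at every position. This leaves the joint law of $(G^m,X^n)$ unchanged. The entropy of $G$ is a uniformly continuous function of the input distribution. So there is a sequence $\zeta_n\to0$, independent of $m$ and of the ordering, such that
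\begin{align}\label{eq:step2}
\sum_{i>m}H(G_i|G^m)\ge(n-m)H^*(G)-n\zeta_n.
\end{align}

\emph{Step 3: A random ordering.} Let $\Pi$ be an independent uniformly random ordering, and index all symbols in the order $\Pi$. After averaging over $\Pi$, the $n-m$ terms in \eqref{eq:step2} are equal. Thus $H(G_{m+1}|G^m,\Pi)\ge H^*(G)-\sqrt{\zeta_n}$ for all $m<(1-\sqrt{\zeta_n})n$. By the chain rule,
\begin{align}\label{eq:full}
H(G^k|\Pi)\ge nH^*(G)-o(n)\qquad\text{whenever }k=n-o(n).
\end{align}

Redefine $Q_k=(\Pi,Z^{k-1},Y_{k+1}^n)$, and let $p_k$ be the law of $(Q_k,M,X_k)$. All the $p_k$ have the same input distribution, which tends to $p_X^*$ by \eqref{eq:step1}. Hence \eqref{eq:m2} gives $\max_k\Delta_{t^*}(p_k)\le\sR+o(1)$. Averaging \eqref{eq:hybrid} with $m=n$ over the orderings gives $\sum_k\Delta_{t^*}(p_k)\ge n\sR-o(n)$. Together these imply $\sum_k[\sR-\Delta_{t^*}(p_k)]^+=o(n)$, and \eqref{eq:m3} yields
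\begin{align}\label{eq:ent}
\sum_{k=1}^n|H(D_k|Q_k)-H^*(D|Q)|=o(n),\qquad D\in\{Y,Z,G\}.
\end{align}
We can therefore choose $k=n-o(n)$ for which the $k$th terms of all three sums tend to zero.

\emph{Step 4: Two bounds on one entropy.} Let $\Phi=H(Z^k,Y_{k+1}^n|\Pi)$. Replacing $Y_j$ by $Z_j$ one position at a time, and using \eqref{eq:step1} and \eqref{eq:ent}, we have
\begin{align}
\Phi&=H(Y^n|\Pi)+\sum_{j\le k}\left[H(Z_j|Q_j)-H(Y_j|Q_j)\right]\\
&\le n\left[H^*(Y)+H^*(Z|Q)-H^*(Y|Q)\right]+o(n).\label{eq:up}
\end{align}
In the other direction, since $G^k$ is a function of $Z^k$,
\begin{align}
\Phi&\ge H(G^k|\Pi)+H(Z^k|G^k,Y_{k+1}^n,\Pi)\\
&\ge H(G^k|\Pi)+\sum_{j\le k}H(Z_j|G_j,Z^{j-1},Z_{j+1}^k,Y_{k+1}^n,\Pi)\\
&=H(G^k|\Pi)+kH(Z_k|G_k,Q_k)\label{eq:sym}\\
&\ge n\left[H^*(G)+H^*(Z|Q)-H^*(G|Q)\right]-o(n).\label{eq:low}
\end{align}
Equation \eqref{eq:sym} holds because exchanging the $j$th and $k$th entries of $\Pi$ preserves its distribution. Inequality \eqref{eq:low} uses \eqref{eq:full}, the identity $H(Z_k|G_k,Q_k)=H(Z_k|Q_k)-H(G_k|Q_k)$, and the choice of $k$. Comparing \eqref{eq:up} with \eqref{eq:low} proves \eqref{eq:goal}.

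For the informed class, $I^*(Q;G)=I^*(Q;T)$, which is the condition in Theorem \ref{thm2}(a). For the adaptive class, $G=Z_{t^*}$. Then \eqref{eq:goal} and \eqref{eq:merge} give $\Delta_{t^*}(\hat p^*)\ge\Delta_{t^*}(p^*)\ge\sR$. By (R2), the posterior of $X$ given $Q$ has the same distribution under $p^*$ as under $\hat p^*$, where it is constant. So $Q$ is independent of $X$ under $p^*$, and Theorem \ref{thm2} is proved.

\section{Discussion}\label{Disc}
Formulas \eqref{eq:NY} and \eqref{eq:main} differ in two ways. The first is the price of the taps. A blind wiretapper collects $\alpha$ times the mean of $g_p(T)$. A wiretapper with a preview ranks the positions by $g_p$ and takes the top fraction $\alpha$, with the multiplier $\lambda$ in \eqref{eq:Lambda} as her threshold.

The second is the variable $Q$, which lets the transmitter flatten $g_p$. In Theorem \ref{thm3}(b), the best input is biased, and a tap is worth more where the preview contradicts the bias. Mixing the two opposite biases removes this advantage, provided that the wiretapper cannot tell which one is in use. The sequence $Q^n$ must therefore be hidden while she chooses, although it may be disclosed afterwards. Against the informed wiretapper, hiding takes an inner rate of $I(Q;T)$, and the receiver can absorb a rate of $I(Q;Y)$ at no cost. The adaptive wiretapper also learns about $Q^n$ from her taps, which raises the required rate to $I(Q;Z_{t^*})$. Inequality \eqref{eq:goal} says that, in a regular model, no code of any structure can avoid this accounting.

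\section{Conclusion}\label{Con}
We have extended the capacity theorem for the generalized wiretap channel to wiretappers whose taps depend on their observations. The original formula survives adaptivity when there is no preview. With a preview it is replaced by \eqref{eq:main}, which is exact against the informed wiretapper under the less noisy condition, and exact for all channels and both wiretappers when a late public message is available. For regular models we have determined precisely when that message can be dispensed with.

Two questions remain open. When the conditions of Theorem \ref{thm2} fail, we have shown that the capacity is strictly below $\sR$, and that it is within $\log(|\cT|+1)$ of $\sR$, but we have not found its value. For models that are not regular, we have only sufficient conditions for the capacity to equal $\sR$.

\appendices
\section{Proof of Lemma \ref{lem:compact}}\label{appA}
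Let $\pi_Q$ and $\pi_{QU}$ be the posteriors of $X$ given $Q$ and given $(Q,U)$. Each coordinate of the vector has the form $\E[\varphi(\pi_Q)+\varphi'(\pi_{QU})]$, with $\varphi$ and $\varphi'$ continuous on the simplex. In particular,
\begin{align}
b_\tau\triangleq p_T(\tau)g_p(\tau)=\E[\varphi_\tau(\pi_Q)-\varphi_\tau(\pi_{QU})],
\end{align}
where $\varphi_\tau(\pi)$ is $\Prob(T=\tau)H(X|V,T=\tau)$ computed with input distribution $\pi$. Collect the functions $\varphi'$ into one vector-valued function. For constant $Q$, the pair $(p_X,\E\varphi'(\pi_{QU}))$ ranges over the convex hull of the graph of $\varphi'$, which is compact. So the vectors with constant $Q$ form a compact set. The set of all vectors is its convex hull, which is again compact.

Put $d=I(U;Y|Q)-I(U;V|Q)$. Then $\Delta_t(p)=d-\sum_\tau t(\tau)b_\tau$, and by \eqref{eq:Lambda},
\begin{align}\label{eq:dual}
\Delta(p)=\max_{0\le\lambda\le\log|\cX|}\Big\{d-\alpha\lambda-\sum_\tau[b_\tau-\lambda p_T(\tau)]^+\Big\}.
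\end{align}
Both are continuous functions of the vector, as is $I(Q;T)-I(Q;Y)$ once $H(T|Q)$ and $H(Y|Q)$ are included. Hence the maxima are attained.

Fix an optimal law and an optimal $\lambda$ in \eqref{eq:dual}. Vary the weights $p_Q(q)$ to maximize $d$, keeping their sum and the $|\cT|$ numbers $b_\tau-\lambda p_T(\tau)$ fixed. This linear program has an optimal solution with at most $|\cT|+1$ nonzero weights. Then, for each $q$, vary the weights $p_{U|Q}(u|q)$ to maximize $d$, keeping the posteriors $\pi_{qu}$, their mean $\pi_q$, and the means of the $\varphi_\tau(\pi_{qu})$ fixed. This leaves at most $|\cX|+|\cT|$ nonzero weights. Neither step decreases \eqref{eq:dual}.

\section{Proofs of Lemmas \ref{lem:cover} and \ref{lem:density}}\label{appB}
\subsection{Lemma \ref{lem:cover}}
We may assume that $w_f>0$. Put $\xi=f(A_1)/w_f$, so that $\xi\ge0$ and $\E\xi^2\le2^\gamma$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have $\E e^{-\theta(\xi-\E\xi)}\le\exp(\theta^22^\gamma/2)$ for all $\theta>0$. By Markov's inequality, the claim fails for $f$ with probability at most $\exp(-L\theta\epsilon+L\theta^22^\gamma/2)$. Take $\theta=\epsilon2^{-\gamma}$ and apply the union bound.

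\subsection{Lemma \ref{lem:density}}
Let $\cF_k$ be generated by $T^n$ and by the full tuples $(Q_i,U_i,X_i,V_i)$ at the first $k$ opened positions. The $k$th opened position $i$, and the decision whether to tap it, are $\cF_{k-1}$-measurable. Given $\cF_{k-1}$, the tuple at position $i$ has the law $p$ conditioned on $T=T_i$. Its contribution to the sum that defines $\cB$ is
\begin{align}
\log\frac{p(V_i|Q_i,U_i)}{p(V_i|Q_i)}+\ind\{i\in S\}\log\frac{p(X_i|Q_i,U_i,V_i)}{p(X_i|Q_i,V_i)}.
\end{align}
This is almost surely bounded by a constant. Its conditional mean is $r(T_i)+\ind\{i\in S\}g_p(T_i)$, where $r(\tau)$ is the mean of the first term given $T=\tau$, so that $\E r(T)=I(U;V|Q)$. By the Azuma--Hoeffding inequality, the sum exceeds the sum of these conditional means by more than $n\delta/2$ with probability at most $e^{-cn}$.

Let $\lambda$ attain the minimum in \eqref{eq:Lambda}. Since $|S|\le\alpha n$, the sum of the conditional means is at most
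\begin{align}
\sum_{i=1}^n\big(r(T_i)+[g_p(T_i)-\lambda]^++\alpha\lambda\big).
\end{align}
This is a sum of bounded i.i.d.\ terms with mean $\Gamma$, and it does not depend on the strategy. By Hoeffding's inequality it exceeds $n(\Gamma+\delta/2)$ with probability at most $e^{-cn}$, after decreasing $c$ if necessary.

\section{Proof of Lemma \ref{lem:mod}}\label{appC}
Each of the inequalities has the form $u\le\omega(v)$, where $u$ and $v$ are nonnegative continuous functions on the compact set of Lemma \ref{lem:compact}. For \eqref{eq:m2} we take $u=[\Delta_{t^*}(p)-\sR]^+$. In every case $v=0$ implies $u=0$. For \eqref{eq:m1} this is (R1), and for \eqref{eq:m2} it is the inequality in (R2). For \eqref{eq:m3} it follows from the equality case of (R2), because $H_p(D|Q)$ depends only on the distribution of the posterior.

For each $\zeta>0$, the function $v$ is therefore bounded away from zero on the set $\{u\ge\zeta\}$. So $u\le\zeta+c_\zeta v$ for some $c_\zeta\ge0$, which can be chosen common to all the pairs $(u,v)$. The function $\omega(s)=\inf_{\zeta>0}(\zeta+c_\zeta s)$ has the required properties.

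\section{Proof of Theorem \ref{thm3}}\label{appD}
We use the convexity analysis that is customary for binary inputs; see, in particular, Ozel and Ulukus \cite{OU}, who treat such channel pairs without taps. Write $s_Q=\Prob(X=1|Q)$, $s_{QU}=\Prob(X=1|Q,U)$ and $x=(1-2s)^2$. For $0\le a<\frac12$,
\begin{align}\label{eq:second}
\frac{d^2}{ds^2}h(s*a)=-\frac{4}{\ln2}\cdot\frac1{(1-2a)^{-2}-x}.
\end{align}

\subsection{Symmetric main channel}
Let $a$ be its crossover probability, and put $\chi(s)=h(s*a)-\alpha h(s)-(1-\alpha)h(s*b)$. Then $\Delta_\alpha(p)=\E[\chi(s_Q)-\chi(s_{QU})]$. With $A=(1-2a)^{-2}$ and $A'=(1-2b)^{-2}$, \eqref{eq:second} shows that $\chi''$ has the sign of
\begin{align}
\alpha(A-x)(A'-x)+(1-\alpha)(A-x)(1-x)-(1-x)(A'-x).
\end{align}
The quadratic terms cancel, and the value at $x=1$ is positive. So on $[0,\frac12]$ the function $\chi$ is first convex and then concave, where the concave part may be empty. Also $\chi'(\frac12)=0$. Hence there is $s_1\in[0,\frac12]$ such that $\chi$ is convex and nonincreasing on $[0,s_1]$, and nondecreasing on $[s_1,\frac12]$.

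Replacing $\chi$ by the constant $\chi(s_1)$ on $[s_1,1-s_1]$ gives a convex minorant of $\chi$. By Jensen's inequality, $\Delta_\alpha(p)\le\chi(\frac12)-\chi(s_1)$. Equality holds when $Q$ is constant, $U$ is a uniform bit, and $X$ differs from $U$ with probability $s_1$. For this law $g_p(0)=g_p(1)$ by symmetry, so $\Delta(p)=\Delta_\alpha(p)$. Thus $\RA=\Cs$, and (a) follows from Theorem \ref{thm1}(c).

\subsection{Erasure main channel}
Since $\beta-\alpha=(1-\alpha)\kappa$, we have $\Delta_\alpha(p)=(1-\alpha)\E[\psi(s_Q)-\psi(s_{QU})]$. Put $\theta=(1-2b)^2$. By \eqref{eq:second}, $\psi''$ has the sign of $\theta-\kappa-\theta(1-\kappa)x$, which is positive at $x=0$ and negative at $x=1$. So on $[0,\frac12]$ the function $\psi$ is first strictly concave and then strictly convex. Moreover, $\psi(0)=0$, $\psi'(\frac12)=0$ and $\psi(\frac12)=\kappa-1+h(b)>0$. It follows that $\psi>0$ on $(0,1)$, and that $\psi$ has exactly two maximizers, $s^*\in(0,\frac12)$ and $1-s^*$. Therefore
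\begin{align}\label{eq:ex}
\Delta(p)\le\Delta_\alpha(p)\le(1-\alpha)\psi(s^*).
\end{align}

The second inequality is an equality if and only if $s_Q\in\{s^*,1-s^*\}$ almost surely and $X$ is a function of $(Q,U)$. Consider such a law, and let $w=\Prob(s_Q=s^*)$ and $\nu=s^**b$. Let $h_1$ be the posterior entropy of $X$ when $V$ contradicts the likelier input, and $h_0$ the posterior entropy when it confirms it. Then $h_1>h_0$, since two nonzero log-likelihood ratios are subtracted in the first case and added in the second. We have
\begin{align}
g_p(1)=h_0+(h_1-h_0)\frac{w\nu}{w\nu+(1-w)(1-\nu)},
\end{align}
and $g_p(0)$ is the same expression with $1-w$ in place of $w$. The expression is strictly increasing in $w$, so $g_p(0)=g_p(1)$ if and only if $w=\frac12$. Because $0<\alpha<1$, the first inequality in \eqref{eq:ex} is an equality if and only if $g_p$ is constant.

Thus $\sR=\Cs=(1-\alpha)\psi(s^*)$, and every maximizer has $w=\frac12$ and a uniform input. This is (R1). Condition (R2) holds with $t^*\equiv\alpha$, because a uniform input and equality in the second inequality of \eqref{eq:ex} force $w=\frac12$. The model is therefore regular. Under $p^*$, the variable $Q$ is not independent of $X$, and
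\begin{align}
I(Q;Y)=\beta\,(1-h(s^*)),\qquad I(Q;T)=1-h(s^**b).
\end{align}
Theorem \ref{thm2} now gives the statements on $\CA$ and $\CI$. Finally, $\psi(s^*)>\psi(\frac12)$ is equivalent to $\beta_0>\kappa$, and $h(s^**b)>h(s^*)$ gives $\beta_0<1$.

\end{document}
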